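\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\cO}{\mathcal{O}}

\begin{document}
\title[Recognizing projective bundles over toric surfaces]{Recognizing projective bundles over toric surfaces by counting fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Choi and Park says that the cohomology ring of a non-singular projective toric variety detects whether it is a projective bundle over a toric surface. We give a short proof by counting the torus fixed points on the invariant divisors. The proof yields an isomorphism of toric varieties. It also shows that the equivariant statement has exactly one family of exceptions, whose members are all diffeomorphic to $\CP^1\times\CP^2$. In addition, we shorten the proofs of the two accompanying theorems on the smooth classification of projective bundles.
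\end{abstract}
\maketitle

\section{Introduction}

By a \emph{toric manifold} we mean a non-singular complete complex toric variety, and by a \emph{toric surface} a toric manifold of complex dimension two. A \emph{projective bundle} over a space $B$ is the bundle $P(E)$ of lines in a sum $E=L_0\oplus\cdots\oplus L_n$ of complex line bundles. Over a toric manifold, each $L_i$ comes from an invariant divisor, and $P(E)$ is again a toric manifold. Two toric manifolds are \emph{equivalent} if some homeomorphism between them is equivariant with respect to an isomorphism of their compact tori. Cohomology has integer coefficients unless others are shown, and ring isomorphisms are graded.

The main theorem of Choi and Park \cite[Theorem~1.1]{CP} states that a projective toric manifold is equivalent to a projective bundle over a toric surface if and only if it has the cohomology ring of such a bundle. (We use the numbering of the arXiv version.) Their proof has two steps. The orbit polytope is first identified from the bigraded Betti numbers of its face ring, using Hochster's formula and earlier rigidity theorems for polytopes. The characteristic matrix is then put in block triangular form by comparing the coefficients of a ring isomorphism. Amelotte and Briggs \cite[Theorem~4.6]{AB} later generalized the first step by means of Poincar\'e duality in Koszul homology. Their result concerns the polytope and does not give the bundle structure.

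In this paper, one count of fixed points replaces both steps. The statement itself needs a small correction. Let
\[
X_{a,b}=P(\cO\oplus\cO(a)\oplus\cO(b))\longrightarrow\CP^1,
\]
and call $X_{a,b}$ \emph{exceptional} if $3$ divides $a+b$ and $(a,b)\neq(0,0)$.

\begin{theorem}\label{main}
A projective toric manifold $X$ has the cohomology ring of a projective bundle over a toric surface if and only if $X$ is isomorphic, as a toric variety, to a projective bundle over a toric surface or to an exceptional $X_{a,b}$. An exceptional $X_{a,b}$ is diffeomorphic to $\CP^1\times\CP^2$, but it is not equivalent to any projective bundle over a toric surface.
\end{theorem}

Thus the statement of Choi and Park is false for the exceptional varieties and true for every other $X$. It is true for all $X$ if ``equivalent'' is read as ``diffeomorphic''. The exceptions are lost in the proof of \cite[Theorem~5.5]{CP}, where a toric manifold over $\Delta^1\times\Delta^2$ is taken to fiber over $\CP^2$. The varieties themselves are familiar as non-standard toric structures on $\CP^1\times\CP^2$; see \cite{Mc,Fa}.

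Here is the count. Suppose that $X$ has the cohomology ring of a $\CP^n$-bundle over a toric surface with second Betti number $m$, so that $X$ has $(n+1)(m+2)$ fixed points. An invariant divisor whose class does not come from the base misses at most $m+2$ of them. Some $n+1$ such divisors have empty intersection, so the sets of fixed points that they miss form a partition. Any other invariant divisor then contains at most $2(n+1)$ fixed points. If $mn\geq3$, this forces its class to come from the base, and the bundle structure follows. Beyond textbook toric geometry, we need only two observations of Batyrev \cite{Ba}, whose proofs are included.

Choi and Park also classified projective bundles over $4$-dimensional quasitoric manifolds, in the sense of \cite{DJ}, up to diffeomorphism. Their two results \cite[Theorems~1.2 and~1.3]{CP} are the following.

\begin{theorem}\label{smooth}
Let $M$ and $M'$ be projective bundles over $4$-dimensional quasitoric manifolds $B$ and $B'$, and let $\varphi\colon H^*(M)\to H^*(M')$ be a ring isomorphism.
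\begin{enumerate}
\item If the fiber is $\CP^1$, then $M$ and $M'$ are diffeomorphic.
\item If neither $B$ nor $B'$ is diffeomorphic, with either orientation, to $\CP^2\#k\overline{\CP^2}$ with $k>9$, then $\varphi$ is induced by a diffeomorphism.
\end{enumerate}
\end{theorem}

Section~\ref{sec:prelim} collects what we need about fans. Section~\ref{sec:count} contains the count, and Section~\ref{sec:exc} treats the varieties $X_{a,b}$, completing the proof of Theorem~\ref{main}. Section~\ref{sec:smooth} is independent of that proof and establishes Theorem~\ref{smooth}.

\section{Toric manifolds and projective bundles}\label{sec:prelim}

Let $X$ be a toric manifold of complex dimension $d$. Let $v_i\in\Z^d$, $i\in V$, be the primitive generators of the rays of its fan, $D_i$ the invariant divisors, and $x_i\in H^2(X)$ their classes. A subset of $V$ is a \emph{face} if its vectors generate a cone of the fan. Maximal faces have $d$ elements and correspond to the fixed points. We use the following standard facts \cite[Chapters~3, 6, 7 and~12]{CLS}.

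\begin{enumerate}
\item[(T1)] The ring $H^*(X)$ is generated by the $x_i$. Its defining relations are $\sum_i\langle u,v_i\rangle x_i=0$ for $u\in\Z^d$, and $\prod_{i\in P}x_i=0$ for each non-face $P$.
\item[(T2)] For a face $\tau$, the intersection $\bigcap_{i\in\tau}D_i$ is a toric manifold. Its fan is the image of the cones containing $\tau$ modulo the span of $\tau$. The sum of its Betti numbers is the number of maximal faces containing $\tau$. This includes $\tau=\emptyset$, which gives $X$.
\item[(T3)] A face $\tau$ with $d-1$ elements lies in exactly two maximal faces $\tau\cup\{i\}$ and $\tau\cup\{i'\}$. There is a linear form vanishing on the vectors of $\tau$ and taking the values $1$ and $-1$ on $v_i$ and $v_{i'}$.
\item[(T4)] Let $Y$ be a toric manifold with ray generators $\bar v_j$ and divisors $\bar D_j$, and let $L_i=\cO(\sum_j a_{ij}\bar D_j)$. The fan of $P(\cO\oplus L_1\oplus\cdots\oplus L_k)$ has as generators the first $k$ basis vectors $e_1,\dots,e_k$, the vector $e_0=-e_1-\cdots-e_k$, and the lifts $(-a_{1j},\dots,-a_{kj},\bar v_j)$. A maximal cone is generated by $k$ of the vectors $e_0,\dots,e_k$ together with the lifted generators of a maximal cone of $Y$.
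\end{enumerate}

For $E=L_0\oplus\cdots\oplus L_n$ over $B$, the projective bundle formula \cite{BH} reads
\begin{equation}\label{eq:BH}
H^*(P(E))=H^*(B)[t]\Big/\prod_{i=0}^n\bigl(t+c_1(L_i)\bigr),
\end{equation}
where $t$ is the first Chern class of the dual of the tautological bundle.

\begin{definition}
A subset $P\subset V$ \emph{splits} the fan if every maximal face omits exactly one element of $P$.
\end{definition}

The next two lemmas are versions of \cite[Propositions~4.1 and~3.2]{Ba}.

\begin{lemma}\label{lem:bundle}
Suppose that $P=\{0,\dots,k\}$ splits the fan of $X$.
\begin{enumerate}
\item The maximal faces of $X$ are the sets $(P\setminus\{i\})\cup\gamma$, where $i\in P$ and $\gamma$ is a maximal face of the toric manifold $Y=D_1\cap\cdots\cap D_k$.
\item If $v_0,\dots,v_k$ are linearly dependent, then $X$ is isomorphic to a projective bundle over $Y$ with fiber $\CP^k$.
\end{enumerate}
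\end{lemma}

\begin{proof}
Take a maximal face $(P\setminus\{i\})\cup\gamma$ with $\gamma\cap P=\emptyset$, and delete from it some $i'\in P\setminus\{i\}$. The resulting face $\tau$ omits two elements of $P$. Hence the second maximal face containing $\tau$ is $\tau\cup\{i\}=(P\setminus\{i'\})\cup\gamma$. The sets $\gamma$ that occur are therefore the same for every $i$, and (1) follows from (T2).

Let $\sum_{i\in P}c_iv_i=0$ be a non-trivial relation. Applying the linear form of (T3) for $\tau$ gives $c_i=c_{i'}$. Thus $v_0+\cdots+v_k=0$. Extend $v_1,\dots,v_k$ to a basis of $\Z^d$. In this basis, by (1), the fan has the form (T4).
\end{proof}

\begin{lemma}\label{lem:zero}
If $X$ is projective, then $\sum_{i\in Q}v_i=0$ for some minimal non-face $Q$.
\end{lemma}

\begin{proof}
An ample divisor gives a convex function $\psi\colon\R^d\to\R$ which is linear on each cone, is integral on $\Z^d$, and satisfies $\psi(\sum_{i\in Q}v_i)<\sum_{i\in Q}\psi(v_i)$ for every non-face $Q$. Since the fan is complete, there are non-trivial relations $\sum c_iv_i=0$ with integers $c_i\geq0$. Choose one that minimizes the weight $\sum c_i\psi(v_i)$, which is a non-negative integer by convexity. Its support contains a minimal non-face $Q$. Write $\sum_{i\in Q}v_i=\sum b_jv_j$, where the $v_j$ generate a cone and the $b_j$ are non-negative integers. Substituting this into the relation keeps the coefficients non-negative and lowers the weight. The new relation must be trivial, so all $b_j$ vanish.
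\end{proof}

\section{Fixed points determine the bundle structure}\label{sec:count}

Let $X$ be a toric manifold with the cohomology ring of a projective bundle with fiber $\CP^n$ over a toric surface $S$. Then $X$ has dimension $d=n+2$. If $n=0$, then $X$ is itself a toric surface, so we assume $n\geq1$. Put $R=H^*(S;\Q)$ and $m=\dim H^2(S;\Q)\geq1$. The algebra $R$ is generated in degree two and has dimension $m+2$. By \eqref{eq:BH}, we may identify
\[
H^*(X;\Q)=R[t]/(f)=R\oplus Rt\oplus\cdots\oplus Rt^n,
\]
where $f$ is homogeneous and monic of degree $n+1$ in $t$. By (T2), the fan of $X$ has $(n+1)(m+2)$ maximal faces.

Write $x_i=\ell_it+w_i$ with $\ell_i\in\Q$ and $w_i\in R$. The coefficients of $t$ in the linear relations of (T1) give
\begin{equation}\label{eq:rel}
\sum_{i\in V}\ell_iv_i=0 .
\end{equation}

\begin{lemma}\label{lem:many}
If $\ell_i\neq0$, then $i$ lies in at least $n(m+2)$ maximal faces.
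\end{lemma}

\begin{proof}
Multiplication by $x_i$ is injective on $R\oplus Rt\oplus\cdots\oplus Rt^{n-1}$, as one sees from the leading coefficient in $t$. So it has rank at least $n(m+2)$. On the other hand, it is restriction to $D_i$ followed by the Gysin map, so its rank is at most $\dim H^*(D_i;\Q)$. Now apply (T2).
\end{proof}

\begin{lemma}\label{lem:nonface}
There is a non-face $P$ such that $|P|\leq n+1$ and $\ell_i\neq0$ for all $i\in P$.
\end{lemma}

\begin{proof}
Suppose not. By (T1) and \eqref{eq:rel}, the assignment $x_i\mapsto\ell_iz$ then defines a ring homomorphism $H^*(X;\Q)\to\Q[z]/(z^{n+2})$. In degree two it takes the coefficient of $t$. It therefore sends $t$ to $z$ and kills the elements of $R$ of positive degree. The relation $f=0$ is sent to $z^{n+1}=0$, which is false.
\end{proof}

\begin{proposition}\label{prop:count}
Such a set $P$ has $n+1$ elements and splits the fan. If $mn\geq3$, then $\ell_j=0$ for all $j\notin P$.
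\end{proposition}

\begin{proof}
Let $N$ be the number of pairs $(\sigma,i)$ with $\sigma$ a maximal face and $i\in P\setminus\sigma$. Every $\sigma$ occurs in a pair, because $P$ is a non-face. Every $i\in P$ occurs in at most $m+2$ pairs, by Lemma~\ref{lem:many}. Hence
\[
(n+1)(m+2)\leq N\leq|P|\,(m+2)\leq(n+1)(m+2).
\]
So $|P|=n+1$, and every $\sigma$ occurs in exactly one pair.

Let $j\notin P$. A maximal face containing $j$ contains one of the $n+1$ sets $(P\setminus\{i\})\cup\{j\}$ with $i\in P$. Each of these has $d-1$ elements, so it lies in at most two maximal faces by (T3). If $\ell_j\neq0$, then Lemma~\ref{lem:many} gives $n(m+2)\leq2(n+1)$, that is, $mn\leq2$.
\end{proof}

\begin{theorem}\label{thm:bundle}
Let $X$ be a projective toric manifold with the cohomology ring of a projective bundle over a toric surface. Then $X$ is isomorphic to a projective bundle over a toric surface or to some $X_{a,b}$.
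\end{theorem}

\begin{proof}
If $mn\geq3$, then \eqref{eq:rel} is a non-trivial relation among the $v_i$ with $i\in P$, by Proposition~\ref{prop:count}. Lemma~\ref{lem:bundle}(2) shows that $X$ is a $\CP^n$-bundle over a toric surface.

Let $mn\leq2$. The surface $Y$ of Lemma~\ref{lem:bundle}(1) has $m+2$ maximal faces, which are the edges of a triangle if $m=1$ and of a quadrilateral if $m=2$. Hence the minimal non-faces of $X$ are $P$ and either the vertex set of the triangle or the two diagonals of the quadrilateral. Each of them splits the fan. By Lemmas~\ref{lem:zero} and~\ref{lem:bundle}(2), $X$ is a projective bundle with fiber $\CP^{|Q|-1}$ for one of these sets $Q$. Its base is a surface when $|Q|=n+1$. The only other possibility is $m=n=1$ and $|Q|=3$. Then the base is $\CP^1$, and $X$ is some $X_{a,b}$.
\end{proof}

\begin{remark}
Projectivity was used only for $mn\leq2$. In that case the minimal non-faces are pairwise disjoint, and a toric manifold with this property is automatically projective \cite[Section~4]{Ba}. So Theorem~\ref{main} holds for all toric manifolds.
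\end{remark}

\section{Projective plane bundles over the line}\label{sec:exc}

\begin{proposition}\label{prop:exc}
The variety $X_{a,b}$ has the cohomology ring of a projective bundle over a toric surface if and only if $3$ divides $a+b$, and it is then diffeomorphic to $\CP^1\times\CP^2$. It is equivalent to such a bundle if and only if $a=b=0$.
\end{proposition}

\begin{proof}
A projective bundle over a toric surface with the Betti numbers of $X_{a,b}$ is a $\CP^1$-bundle over $\CP^2$. By \eqref{eq:BH}, it has a class $w$ of degree two such that $w^3=0$ and $w^2$ is primitive. For $w=pt+qh$ in
\[
H^*(X_{a,b})=\Z[h,t]\big/\bigl(h^2,\ t^3+(a+b)ht^2\bigr),
\]
we have $w^2=p(pt^2+2qht)$ and $w^3=p^2\bigl(3q-p(a+b)\bigr)ht^2$. The two conditions force $p=\pm1$ and $a+b=\pm3q$.

Conversely, let $a+b=3q$. The tensor product of $\cO\oplus\cO(a)\oplus\cO(b)$ with $\cO(-q)$ is a vector bundle of degree zero over the $2$-sphere, so it is smoothly trivial. Hence $X_{a,b}$ is diffeomorphic to $X_{0,0}=\CP^1\times\CP^2$, which is a projective bundle over $\CP^2$.

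By (T4), the fan of a $\CP^1$-bundle contains two opposite rays. This means that some circle subgroup has two fixed components of real codimension two, a property preserved by equivalences. The ray generators of $X_{a,b}$ are
\[
(1,0,0),\quad(0,1,0),\quad(-1,-1,0),\quad(0,0,1),\quad(-a,-b,-1),
\]
and two of them are opposite only if $a=b=0$.
\end{proof}

Theorem~\ref{thm:bundle} and Proposition~\ref{prop:exc} together prove Theorem~\ref{main}.

\section{Smooth classification of projective bundles}\label{sec:smooth}

We prove Theorem~\ref{smooth} from the same topological results as in \cite{CP}.
\begin{enumerate}
\item[(a)] A $4$-dimensional quasitoric manifold is a connected sum of copies of $\CP^2$, $\overline{\CP^2}$ and $\CP^1\times\CP^1$ \cite{OR}. For two such sums satisfying the hypothesis of Theorem~\ref{smooth}(2), every cohomology ring isomorphism is induced by a diffeomorphism \cite{Wa64}.
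\item[(b)] Two closed simply connected smooth $6$-manifolds with torsion-free cohomology and $H^3=0$ are diffeomorphic if some cohomology ring isomorphism preserves $w_2$ and $p_1$ \cite{Wa66,Ju}.
\item[(c)] Over a closed simply connected $4$-manifold, complex vector bundles of a given rank at least two are classified by their Chern classes \cite{Pe}.
\item[(d)] Every cohomology ring isomorphism between three-stage Bott manifolds, that is, $\CP^1$-bundles $P(L_0\oplus L_1)$ over Hirzebruch surfaces, is induced by a diffeomorphism \cite{Ch}.
\end{enumerate}
What changes is the proof that $\varphi$ preserves the cohomology of the base. We factor the top-degree form, as Fu, Gong, Ivanov and Li \cite[Section~4]{FGIL} do for $\CP^1$-bundles over $6$-manifolds. The deductions that follow Lemma~\ref{lem:base} are essentially those of \cite{CP}.

The bundles $M$ and $M'$ have the same fiber $\CP^n$, and $B$ and $B'$ have the same second Betti number $m$. By (a) we may assume $n\geq1$. Write $M=P(E)$ with $E=L_0\oplus\cdots\oplus L_n$ and $\alpha_i=c_1(L_i)$. In rational cohomology, put
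\[
\alpha=\frac1{n+1}\sum_{i=0}^n\alpha_i,\qquad y=t+\alpha,\qquad \delta=\frac12\sum_{i=0}^n(\alpha_i-\alpha)^2 .
\]
Primes denote the same objects for $M'$. Since $B$ has dimension four, the relation in \eqref{eq:BH} becomes $y^{n+1}=\delta y^{n-1}$. For $w\in H^2(B;\Q)$ and $s\in\Q$, it follows that
\begin{equation}\label{eq:top}
(w+sy)^{n+2}=s^n\,q(w,s)\,y^n,\qquad q(w,s)=\binom{n+2}{2}w^2+s^2\delta .
\end{equation}
We regard $s$ as a linear form and $q$ as a quadratic form on $H^2(M;\Q)$. By Poincar\'e duality, $q$ has rank $m$ if $\delta=0$ and rank $m+1$ otherwise.

\begin{lemma}\label{lem:base}
At least one of the following holds:
\begin{enumerate}
\item[(i)] $\varphi(H^*(B))=H^*(B')$;
\item[(ii)] $M$ and $M'$ are diffeomorphic to $\CP^2\times\CP^n$;
\item[(iii)] $n=1$, $m=2$, $\delta=\delta'=0$, and $B$ and $B'$ have signature zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $H^2(M;\Q)$ with $H^2(M';\Q)$ through $\varphi$. By \eqref{eq:top}, the polynomials $s^nq$ and $(s')^nq'$ are proportional. If $s$ and $s'$ are proportional, then $\varphi(H^2(B))=H^2(B')$, and (i) holds.

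Otherwise $(s')^n$ divides $q$. So $q$ is a product of two linear forms, and $m\leq2$. If $m=1$, then $\delta$ is a sum of squares in $H^*(\CP^2;\R)$, so $q$ is semidefinite and must have rank one. Hence $\delta=0$, all $\alpha_i$ are equal, and $M$ is $\CP^2\times\CP^n$. If $m=2$, then $q$ has rank two. Hence $n=1$, $\delta=0$, and the intersection form of $B$ is indefinite. The same arguments apply to $M'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{smooth}]
(1) Case (ii) of Lemma~\ref{lem:base} is clear. In the other cases we apply (b). The Euler sequence of the fibers gives
\[
p_1(M)=p_1(B)+(t+\alpha_0)^2+(t+\alpha_1)^2=p_1(B)+4\delta .
\]
In case (iii), $p_1(M)$ and $p_1(M')$ vanish by the signature theorem. In case (i), that theorem gives $\varphi(p_1(B))=p_1(B')$. Moreover, $\varphi(y)=\pm y'+w$ with $w\in H^2(B';\Q)$. Its square $\varphi(\delta)$ lies in $H^4(B';\Q)$, so $w=0$ and $\varphi(\delta)=\delta'$. Thus $\varphi$ preserves $p_1$. Since the rings are generated in degree two, $\varphi$ commutes with the Steenrod squares, and so it preserves $w_2$ by Wu's formula.

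(2) In case (ii), unique factorization in \eqref{eq:top} shows that an automorphism of $H^*(\CP^2\times\CP^n)$ permutes the two standard generators up to sign, and can exchange them only if $n=2$. It is realized by complex conjugations and an exchange of factors. In case (iii), $B$ and $B'$ are diffeomorphic to Hirzebruch surfaces by (a), so (d) applies.

In case (i), by (a), we may assume that $B=B'$ and that $\varphi$ is the identity on $H^*(B)$. Then $\varphi(t)=\pm t'+w$ with $w\in H^2(B)$. Dualizing $E'$ and tensoring it with a line bundle do not change the smooth bundle $P(E')$. These operations change the sign of $t'$ and shift it by an arbitrary class in $H^2(B)$, respectively. So we may assume $\varphi(t)=t'$. The two monic relations in \eqref{eq:BH} then agree, which means $c(E)=c(E')$. By (c) there is an isomorphism $E'\to E$, and its projectivization induces $\varphi$.
\end{proof}

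\end{document}
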